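\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\F{\mathbf{F}}
\def\A{\mathcal{A}}
\def\ee{\mathbf{e}}
\def\sgn{\operatorname{sgn}}
\def\rad{\operatorname{rad}}
\newcommand{\vv}{\par\vspace{1ex}}
\def\pf{\vv\textit{Proof.}\ }
\def\qed{\hfill$\square$}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\vv\refstepcounter{para}{\bf\thepara}\ \ }
\def\sectioning#1{\vv\vv\refstepcounter{section}{\bf\thesection. #1}}

\begin{document}

{\footnotesize\noindent Running head: Inert primitive divisors \hfill December 2026

\noindent Math.\ Subj.\ Class.\ (2020): 11G05, 11B39, 11N37, 11U05}

\vspace{20mm}

\begin{center}
{\Large Inert primitive divisors in elliptic divisibility sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vv

\begin{quote}
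{\small {\bf Abstract.}
Cornelissen and Zahidi conjectured that, for a suitable rational point on a suitable elliptic curve, every term of the associated odd divisibility sequence has a primitive divisor of odd order that is inert in one of finitely many quadratic fields. We prove this outside an arbitrarily thin set of indices. For every $\varepsilon>0$ and every prime $N\geq17$, we construct a curve, a point and fields that work for all $n$ outside a set of upper density at most $\varepsilon$. They also work for all $n=2^ip^j$ with $p\not\equiv\pm1$ mod $N$, except for at most one value of $i$ for each odd prime $p$. The full conjecture remains open.

On an arbitrary elliptic curve over $\Q$, we show that a single imaginary quadratic field suffices for at least half of all indices if the point lies on the real identity component, and for a proportion $1-\varepsilon$ if the point is sufficiently divisible. We also answer, apart from one degenerate case, a question of the same authors about prime indices.}
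\end{quote}

\vv\vv

{\bf Introduction.}

\vv

Let $P$ be a rational point of infinite order on an elliptic curve $E$ over $\Q$, and let $B_n^2$ be the denominator of $x(nP)$. By a theorem of Silverman \cite{SilW}, all but finitely many $B_n$ have a {\sl primitive divisor}: a prime factor that divides no earlier term. This paper asks where these primes lie. Can one be found that is inert in a prescribed quadratic field and has {\sl odd order}, i.e., occurs to an odd power?

The question comes from logic. Norm forms detect inert primes of odd order, so such primes allow one to express divisibility of indices by equations over $\Q$. Developing an idea of Pheidas, Cornelissen and Zahidi \cite{CZ} carried this out on curves $y^2=x^3+ax^2+bx$. For $P\in2E(\Q)$ one has
$$ nP=\left(\frac{A_n^2}{B_n^2},\ \pm\frac{A_nC_n}{B_n^3}\right) $$
with positive integers $A_n,B_n,C_n$ and $(A_n,B_n)=1$. For a finite set $D$ of quadratic discriminants, let $R_D$ be the set of primes inert in $\Q(\sqrt d)$ for some $d\in D$. Their Conjecture 3.16 asks for $E$ (with $b$ squarefree), $P$ and $D$ such that every $C_n$ has a primitive divisor of odd order in $R_D$. Its {\sl weak form} concerns only the indices $n=2^ip^j$ with $p$ an odd prime.

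The undecidability results that they drew from the conjecture have since been reached by other routes. Poonen \cite{Poo} and Koenigsmann \cite{Koe} simplified the definition of $\Z$ in $\Q$. OpenAI \cite{OAI} gave a negative answer to Hilbert's Tenth Problem for $\Q$, and Bhargava and Burungale \cite{BB} gave a diophantine definition of $\Z$ in $\Q$. These arguments bypass the conjecture. The unconditional evidence for it in \cite{CZ} concerns the sequence $\{B_\ast\}$ of one particular point, at $95.5\%$ of the prime indices and at certain prime powers.

Our main result (Theorem \ref{main}) concerns $\{C_\ast\}$ itself and both forms of the conjecture. {\sl Given $\varepsilon>0$ and a prime $N\geq17$, there are $E$, $P$ and $D$ as in the conjecture such that $C_n$ has a primitive divisor of odd order in $R_D$ for all $n$ outside a set of upper density at most $\varepsilon$, and for every $n=2^ip^j$ with $j\geq1$, $p\not\equiv\pm1$ mod $N$ and $p\nmid C_{2^i}$.} For given $p$, the last condition excludes at most one $i$.

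The first assertion is a case of Theorem \ref{most}, which also applies to $\{B_\ast\}$ on any curve. {\sl Let $K$ be an imaginary quadratic field. If $P$ lies on the identity component $E^0(\R)$, then the $n$ for which $B_n$ has a primitive divisor of odd order inert in $K$ have lower density at least $1/2$. The lower density is at least $1-\varepsilon$ if $P\in kE(\Q)$, for an integer $k$ depending only on $\varepsilon$.}

Periodicity modulo fixed primes, the tool used in \cite{CZ}, cannot give such statements. The primitive part of the $n$-th term is a M\"obius product over the divisors of $n$. A periodic sign cancels in that product once $n$ has a prime factor congruent to $1$ modulo the period, and almost every $n$ has one. What survives is the sign at the real place, a product of $2^{\omega(n)}$ values of a square wave. We prove that this sign is equidistributed (Theorem \ref{signs}). Since $2^{\omega(n)}$ is normally much smaller than $\log n$, the product can be approximated by a trigonometric polynomial with $n^{o(1)}$ terms, and multilinear exponential sums save a power of $n$ on each non-constant term.

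Finally, Remark 7.6 of \cite{CZ} asks whether, for a given sequence $\{B_\ast\}$, a suitable $D$ works for a set of prime indices of density at least $1-\varepsilon$. Theorem \ref{primes} shows that {\sl $r$ discriminants suffice for density $1-2^{-r}$, unless for some $j$ all solutions of $2^jP'=P$ satisfy $\sqrt{-1}\in\Q(P')$.} This covers every point of $E^0(\R)$, as well as the example in \cite{CZ}.

\vv

{\bf Remarks.} (i) We do not prove the conjecture in either form, and we obtain no new undecidability result. Section \ref{limits} shows that the method necessarily leaves out some indices.

\vv

(ii) The closest earlier work is that of Bhakta, Loughran, Rydin Myerson and Nakahara \cite{BLRN}. They combine Ward's periodicity \cite{Ward} with the sign formula of Silverman and Stephens \cite{SS} to find non-split divisors for a positive proportion of the {\sl prime} indices. We take from them the idea of playing the real sign against the periodic ones. The form of the Cauchy--Schwarz inequality used in Lemma \ref{multi} goes back to Babai, Nisan and Szegedy \cite{BNS}.

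\vv

(iii) Section \ref{analytic} involves no elliptic curves and can be read on its own.

\sectioning{Preliminaries on the two divisibility sequences}\label{prelim}

\para {\bf Notation.}\label{notation} Let $E$ be given by a Weierstrass equation with integer coefficients and discriminant $\Delta$, and let $P\in E(\Q)$ have infinite order. A prime is {\sl good} if it does not divide $2\Delta$. We use the standard facts on reduction, formal groups and the division polynomials $\phi_n,\psi_n$ from \cite{AEC}. We treat two cases together. Each has a sequence $W_n$, a set of multipliers $\A$, and non-zero rational numbers $w_n$.

\vv

{\sl Case B.} Here $W_n=B_n$, the set $\A$ consists of all positive integers, and $w_n=B_1^{n^2}\psi_n(P)$.

\vv

{\sl Case C.} Here $E$ is $y^2=x^3+ax^2+bx$, so $\Delta=16b^2(a^2-4b)$, and $P=2Q$ with $Q\in E(\Q)$. We put $W_n=C_n$, let $\A$ be the set of odd positive integers, and set
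$$ w_n=F(x(nQ)),\qquad F(x)=x^4+2ax^3+6bx^2+2abx+b^2. $$
The polynomial $F$ comes from the duplication formula
\begin{equation}\label{dup}
2(x,y)=\left(\frac{(x^2-b)^2}{4y^2},\ \frac{(x^2-b)F(x)}{8y^3}\right).
\end{equation}

In both cases we define
$$ u_n=\prod_{e\mid n,\ e\in\A}w_{n/e}^{\mu(e)}. $$

\para {\bf Lemma.}\label{val} {\sl Let $p$ be a good prime.

\textup{(i)} We have $v_p(w_n)\equiv v_p(W_n)$ mod $2$. In case C, this holds for all primes.

\textup{(ii)} Suppose that $p$ divides some term, and let $\rho_p$ be the least index of such a term. Then $p\mid W_n$ if and only if $n\in\rho_p\A$, and $v_p(W_{\rho_pj})=v_p(W_{\rho_p})+v_p(j)$ for $j\in\A$.

\textup{(iii)} If $v_p(u_n)$ is odd, then either $p$ is a primitive divisor of odd order of $W_n$, or $n=\rho_pp^i$ for some $i\geq1$.}

\pf (i) In case B, use $x(nP)=\phi_n(P)/\psi_n(P)^2$. If $p\nmid B_1$, the numerator and denominator are $p$-integral and not both divisible by $p$. If $p\mid B_1$, then $v_p(\phi_n(P))=-2n^2v_p(B_1)$, since $\phi_n$ is monic of degree $n^2$ in $x$. Either way, $v_p(w_n)=v_p(B_n)$. In case C, formula (\ref{dup}) with $(x,y)=nQ$ gives
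$$ \frac{A_n^2C_n}{B_n^4}=\pm\frac{(x^2-b)^2F(x)}{16y^4}. $$

(ii) In case B, $\rho_p$ is the order of $P$ modulo $p$, and the formula for the valuation comes from the formal group. In case C, we have $C_n^2=A_n^4+aA_n^2B_n^2+bB_n^4$. Hence $p\mid C_n$ exactly if $nP$ reduces to a point of order two other than $(0,0)$. A cyclic group has at most one element of order two, so this happens either never, or exactly for the odd multiples of half the order of $P$ modulo $p$. When it happens, $A_nB_n$ is prime to $p$, and $x(nP)^2-b$ is a $p$-adic unit because $p\nmid a^2-4b$. So (\ref{dup}) gives $v_p(C_n)=v_p(B_{2n})$, and case B applies.

(iii) The sum $\sum_{e\mid n,\,e\in\A}\mu(e)v_p(W_{n/e})$ vanishes unless $n=\rho_pj$ with $j\in\A$. For such $n$ it equals
$$ \sum_{e\mid j}\mu(e)\bigl(v_p(W_{\rho_p})+v_p(j/e)\bigr). $$
This is $v_p(W_{\rho_p})$ if $j=1$, it is $1$ if $j=p^i$ with $i\geq1$, and it is zero otherwise. \qed

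\para {\bf Lemma (periodicity).}\label{per} {\sl Let $p$ be any prime and let $v\geq0$. There is an integer $M\geq1$ such that, for $v_p(n)\leq v$, the class of $w_n$ in $\Q_p^\times/\Q_p^{\times2}$ depends only on $n$ mod $M$.}

\pf The maps $n\mapsto nP$ and, in case C, $n\mapsto nQ$ extend continuously to maps $\hat\Z\to E(\Q_p)$. The set $\mathcal K=\{n\in\hat\Z:v_p(n)\leq v\}$ is compact. Its image contains no torsion point, as one sees by taking the $p$-adic elliptic logarithm.

In case C, the zeros and poles of $F(x)$ on $E$ are torsion points, by (\ref{dup}). Hence $F(x(nQ))$ is a continuous function $\mathcal K\to\Q_p^\times$. Its square class is locally constant, and the claim follows by compactness.

In case B, $x(nP)$ is bounded on $\mathcal K$. Near the origin, $x=z^{-2}(1+O(z))$ in the formal parameter $z$. We can therefore choose a positive multiple $h$ of $p^{v+1}$ such that $x(hP)-x(nP)$ is a square in $\Q_p^\times$ for all $n\in\mathcal K$. The identity
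$$ \psi_{n+2h}(P)\,\psi_n(P)=\psi_{n+h}(P)^2\,\psi_h(P)^2\,\bigl(x(hP)-x((n+h)P)\bigr) $$
shows that $M=2h$ works. \qed

\para {\bf The real condition.}\label{real} We say that $P$ satisfies the {\sl real condition} if, in case B, $P\in E^0(\R)$; and if, in case C, $Q\in E^0(\R)$ and $x^2+ax+b$ has a positive root.

Write $\|t\|$ for the distance from $t$ to $\Z$. A real number $\theta$ is {\sl of finite type} if there are $c>0$ and $\kappa\geq1$ with $\|h\theta\|\geq ch^{-\kappa}$ for all integers $h\geq1$.

\para {\bf Lemma (signs;} cf.\ \cite{SS}{\bf).}\label{sign} {\sl Assume the real condition. Put $\sigma(t)=\sgn\sin2\pi t$ in case B and $\sigma(t)=\sgn\cos2\pi t$ in case C. Then there is a number $\theta$ of finite type with $\sgn w_n=\sigma(n\theta)$ for all $n$.}

\pf Identify $E^0(\R)$ with $\R/\Z$, oriented so that $\psi_2>0$ just to the right of $0$. There all $\psi_n$ are positive, and the zeros of $\psi_n$ in $(0,1)$ are the simple zeros $j/n$. So in case B, if $P$ corresponds to $\beta\in(0,1)$, then $\sgn w_n=(-1)^{\lfloor n\beta\rfloor}$. Take $\theta=\beta/2$.

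In case C, the function $F(x)$ has degree eight on $E$. By (\ref{dup}), it vanishes at the eight halves of the two points of order two other than $(0,0)$, so these are all its zeros and they are simple. The point of order two in $E^0(\R)$ has positive abscissa. Hence, on $E^0(\R)$, the function $F(x)$ is positive near $0$ and changes sign exactly at $\pm1/4$. Take for $\theta$ the parameter of $Q$.

In both cases $\theta$ is irrational. A theorem of David and Hirata-Kohno \cite{DH} implies the following: if $z_1,z_2$ are elliptic logarithms of algebraic points of $E$, there is $\kappa$ such that every non-zero $h_1z_1+h_2z_2$ with integers $|h_i|\leq H$, $H\geq2$, has absolute value at least $H^{-\kappa}$. Apply this to the real period and a real logarithm of $P$ or $Q$. \qed

\para {\bf Reciprocity.}\label{hilbert} Let $d$ be a fundamental discriminant and $u\in\Q^\times$. The product of the Hilbert symbols $(u,d)_v$ over all places is $1$. For $p\nmid d$, one has $(u,d)_p=-1$ if and only if $p$ is inert in $\Q(\sqrt d)$ and $v_p(u)$ is odd. All inert divisors in this paper are found from these two facts.

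\sectioning{Signs of M\"obius products}\label{analytic}

\para {\bf Notation.} Fix an integer $q\geq1$ and a function $\tau:\R/\Z\to\{\pm1\}$ that is constant on each interval $(i/q,(i+1)/q)$ and takes both values on these intervals. For $n$ prime to $q$, put
$$ \tau_n(t)=\prod_{e\mid\rad(n)}\tau(nt/e),\qquad I(n)=\int_0^1\tau_n(t)\,dt. $$
If $u$ is squarefree and prime to $mq$, then
\begin{equation}\label{cube}
\tau_{mu}(t)=\prod_{d\mid u}\tau_m(dt).
\end{equation}
We write $\ee(t)=\exp(2\pi it)$, and $\omega(n)$ for the number of distinct prime factors of $n$. Throughout, $X$ tends to infinity and $L=\log X$.

\para {\bf Theorem.}\label{signs} {\sl If $\theta$ is of finite type, then}
$$ \sum_{n\leq X,\ (n,q)=1}\tau_n(\theta)=o(X). $$

We fix $\theta$ and its exponent $\kappa$, and start with three lemmas.

\para {\bf Lemma.}\label{jumps} {\sl For $m$ prime to $q$, we have $|I(m)|\leq1-\varphi(m)/(qm)$.}

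\pf Suppose that $\tau$ changes sign at $i/q$. There are $\varphi(m)$ points $t=h/(qm)$ of $\R/\Z$ with $h\equiv i$ mod $q$ and $(h,m)=1$. At each of them the factor $\tau(mt)$ changes sign. The other factors do not, since $mt/e\notin q^{-1}\Z$ for $e>1$. So $\tau_m$ has at least $\varphi(m)$ sign changes. Its intervals of constancy alternate in sign and have length at least $1/(qm)$. Hence each sign is taken on a set of measure at least $\varphi(m)/(2qm)$. \qed

\para {\bf Lemma.}\label{trig} {\sl There is $T=X^{o(1)}$ with the following property. For every $m$ prime to $q$ with $2^{\omega(m)}\leq L^{4/5}$, there is a trigonometric polynomial $g_m$ with $|g_m|\leq1$, having at most $T$ frequencies, all of absolute value at most $L^7m$, such that
\begin{equation}\label{approx}
|g_m(t)-\tau_m(t)|\leq\sum_{e\mid\rad(m)}\bigl(L^{-3}+2\cdot1_Z(mt/e)\bigr).
\end{equation}
Here $Z$ is the set of points within $L^{-3}$ of $q^{-1}\Z$. In particular, $\int_0^1|g_m-\tau_m|\ll L^{-2}$.}

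\pf Let $g$ be the convolution of $\tau$ with the Fej\'er kernel of order $H=\lceil L^6\rceil$. Then $|g|\leq1$, and the frequencies of $g$ are less than $H$ in absolute value. The kernel has mass at most $L^3/(2H)$ outside $[-L^{-3},L^{-3}]$, so $|g-\tau|\leq L^{-3}$ outside $Z$. Put $g_m(t)=\prod_{e\mid\rad(m)}g(mt/e)$. It has at most $T=(2H)^{L^{4/5}}=X^{o(1)}$ frequencies. Since all factors are bounded by $1$, (\ref{approx}) follows. \qed

\para {\bf Lemma.}\label{multi} {\sl Fix $r\geq2$ and $\delta>0$. There is $\gamma>0$ with the following property. Let $N_1,\dots,N_r\geq X^\delta$ be integers whose product $V$ satisfies $X^{1/2}\leq V\leq X^2$. Let $\lambda$ be an integer with $0<|\lambda|\leq X^{1/(8\kappa)}$. Let $f_1,\dots,f_r$ be functions of ${\bf x}=(x_1,\dots,x_r)$ such that $|f_i|\leq1$ and $f_i$ does not depend on $x_i$. Then}
$$ \sum_{1\leq x_i\leq N_i}f_1({\bf x})\cdots f_r({\bf x})\,\ee(\lambda\theta x_1\cdots x_r)\ll VX^{-\gamma}. $$

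\pf Put $\alpha=\lambda\theta$ and call the sum $\Sigma$. Apply the Cauchy--Schwarz inequality $r$ times. The $i$-th application doubles the variable $x_i$ and removes $f_i$. This gives
$$ |\Sigma/V|^{2^r}\leq V^{-2}\sum_{{\bf x},{\bf x}'}\ee\Bigl(\alpha\prod_{i=1}^r(x_i-x_i')\Bigr). $$
Put $U=N_1\cdots N_{r-1}$ and $h=\prod_{i<r}(x_i-x_i')$. The proportion of tuples with $h=0$ is at most $rX^{-\delta}$. By the divisor bound, the proportion with any given $h\neq0$ is at most $X^{o(1)}/U$. Summing the geometric series in $x_r$, we get
$$ |\Sigma/V|^{2^r}\ll X^{-\delta}+\frac{X^{o(1)}}{V}\sum_{1\leq h\leq U}\min(N_r,\|h\alpha\|^{-1}). $$
By Dirichlet's approximation theorem, there is a reduced fraction $c/s$ with $s\leq X^{1/4}$ and $|s\alpha-c|\leq X^{-1/4}$. Since $\theta$ is of finite type, $s|\lambda|\gg X^{1/(4\kappa)}$, so $s\gg X^{1/(8\kappa)}$. By the standard estimate (\cite{IK}, Chapter 13), the last sum is $\ll(U/s+1)(N_r+s\log2s)$. Therefore
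$$ |\Sigma/V|^{2^r}\ll X^{-\delta}+X^{o(1)}\Bigl(\frac1s+\frac1U+\frac1{N_r}+\frac sV\Bigr), $$
and every term is bounded by a fixed negative power of $X$. \qed

\para {\bf Proof of Theorem \ref{signs}.} Fix $0<\varepsilon<1$. Put $\eta=\min(\varepsilon,1/(16\kappa))$ and $\delta=\varepsilon\eta$, and choose $j$ with $(1-\varepsilon/q)^{2^j}\leq\varepsilon$. Write each $n\leq X$ prime to $q$ as $n=mu$, where the prime factors of $m=m(n)$ are at most $X^\delta$ and those of $u$ are larger.

\vv

{\sl Step 1: discarding atypical integers.} Let $\mathcal N$ be the set of those $n$ for which $m\leq X^\eta$, $2^{\omega(m)}\leq L^{4/5}$, and $u$ is squarefree with at least two prime factors. We claim that this omits $O(\varepsilon X)+o(X)$ integers, with an absolute constant in the $O$-term.

Indeed,
$$ \sum_{n\leq X}\log m(n)\leq X\sum_{p\leq X^\delta}\frac{\log p}{p-1}\ll\delta XL, $$
so $m>X^\eta$ for $O(\varepsilon X)$ integers. The condition on $\omega(m)$ fails $o(X)$ times by the Hardy--Ramanujan theorem, because $\log2<4/5$. The number $u$ fails to be squarefree $o(X)$ times. Finally, the number of $n$ with $m\leq X^\eta$ and $u$ equal to $1$ or a prime is $\ll\sum_{m\leq X^\eta}X/(mL)\ll\eta X$.

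\vv

{\sl Step 2: reduction to the mean value.} We show that
\begin{equation}\label{reduce}
\Bigl|\sum_{n\in\mathcal N}\tau_n(\theta)\Bigr|\leq\sum_{n\in\mathcal N}|I(m(n))|+o(X).
\end{equation}
By (\ref{cube}), $\tau_{mu}(\theta)=\tau_m(u\theta)c_m(u)$, where
$$ c_m(u)=\prod_{d\mid u,\ d\neq u}\tau_m(d\theta)=\pm1. $$
Replace $\tau_m(u\theta)$ by $g_m(u\theta)$. By (\ref{approx}), with $h=n/e$, the total error is at most
$$ \sum_{e\leq X^\eta}\ \sum_{h\leq X/e}\bigl(L^{-3}+2\cdot1_Z(h\theta)\bigr)\ll XL^{-2}. $$
Here we used that the first $Y$ multiples of a number of finite type have discrepancy bounded by a negative power of $Y$ (\cite{KN}, Chapter 2, Theorem 3.2).

Now expand $g_m$. Its constant term is $I(m)+O(L^{-2})$, which accounts for the right hand side of (\ref{reduce}). It has at most $T=X^{o(1)}$ other coefficients, each of absolute value at most $1$, and $\sum_m1/m\ll L$. So it suffices to find $\gamma'>0$ such that
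\begin{equation}\label{freq}
\sum_{u:\ mu\in\mathcal N}c_m(u)\,\ee(\lambda\theta u)\ll\frac Xm\,X^{-\gamma'}
\end{equation}
uniformly in $m$ and in the non-zero frequencies $\lambda$ of $g_m$. These satisfy $|\lambda|\leq L^7X^\eta\leq X^{1/(8\kappa)}$.

Fix the number $r$ of prime factors of $u$, so that $2\leq r\leq1/\delta$. Up to a factor $r!$, we may sum over ordered tuples of primes $x_1,\dots,x_r>X^\delta$ with $x_1\cdots x_r<Y:=\lfloor X/m\rfloor+\frac12$. Then $c_m(u)$ is the product of the numbers $\tau_m(\theta\prod_{i\in J}x_i)$ over the proper subsets $J$ of $\{1,\dots,r\}$. Allowing repeated primes in this expression changes the sum by $O(YX^{-\delta})$.

Split the range into $O(L^r)$ boxes $N_i/2<x_i\leq N_i$, with the $N_i$ powers of two and $V=\prod N_i\leq2^rY$. The boxes with $V<X^{1/2}$ contribute $O(X^{1/2}L^r)$, which is acceptable. In the others, we remove the condition $u=x_1\cdots x_r<Y$ by the formula
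$$ 1_{u<Y}=\frac1\pi\int_{-X^2}^{X^2}u^{it}\,\frac{\sin(t\log Y)}t\,dt+O(X^{-1}), $$
whose kernel has $L^1$-norm $O(L)$. Apart from $\ee(\lambda\theta x_1\cdots x_r)$, the summand is now a product of functions bounded by $1$, each of which omits at least one variable. This includes the factors $x_i^{it}$ and the conditions on the individual $x_i$, because $r\geq2$. Lemma \ref{multi} gives (\ref{freq}).

\vv

{\sl Step 3: the mean value is usually small.} Let $m'$ be prime to $q$ with $2^{\omega(m')}\leq L^{4/5}$. Call a prime $p$ {\sl resonant} for $m'$ if $p\lambda+\lambda'=0$ for some non-zero frequencies $\lambda,\lambda'$ of $g_{m'}$. There are at most $T^2$ such primes. If $p\nmid qm'$ is not resonant, then the integral of $g_{m'}(pt)g_{m'}(t)$ is the square of the integral of $g_{m'}$. By (\ref{cube}) and Lemma \ref{trig},
\begin{equation}\label{square}
I(m'p)=I(m')^2+O(L^{-2}).
\end{equation}

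By the Tur\'an--Kubilius inequality, we can fix $0<\delta'<\delta$ such that all but $\varepsilon X+o(X)$ integers $n\leq X$ have at least $j$ prime factors in $(X^{\delta'},X^\delta]$. For all but $o(X)$ integers, these factors are simple. The number of $n\leq X$ divisible by some $m'p$ with $p>X^{\delta'}$ resonant for $m'$ is at most
$$ \sum_{m'\leq X}\frac{T^2X}{m'X^{\delta'}}=o(X). $$
Also $\varphi(n)/n\geq\varepsilon$ with $O(\varepsilon X)$ exceptions, since $\sum_{n\leq X}n/\varphi(n)\ll X$.

Let $n\in\mathcal N$ avoid all these exceptions. Remove $j$ primes of $(X^{\delta'},X^\delta]$ from $m=m(n)$, one at a time, and call the result $m_0$. We have $\varphi(m_0)/m_0\geq\varepsilon$. So (\ref{square}) and Lemma \ref{jumps} give
$$ |I(m)|\leq|I(m_0)|^{2^j}+o(1)\leq\varepsilon+o(1). $$
With (\ref{reduce}) and Step 1, the sum in the theorem is $O(\varepsilon X)+o(X)$, with an absolute constant in the $O$-term. Since $\varepsilon$ is arbitrary, the theorem follows. \qed

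\sectioning{Inert primitive divisors for most indices}

\para {\bf Theorem.}\label{most} {\sl In case B or C, let $P$ satisfy the real condition. Let $K$ be an imaginary quadratic field, $k\in\A$ and $r\geq1$. Let $t(n)$ be the number of divisors of $k$ that are prime to $n$. Consider the sequence $\{W_{kn}\}_{n\geq1}$ of the point $kP$. The set of $n$ for which its $n$-th term has fewer than $r$ primitive divisors of odd order inert in $K$ has upper density at most}
$$ \frac1k\sum_{n=1}^k2^{-t(n)}\sum_{i<r}\binom{t(n)}i. $$

\pf The symbols $w_n$, $u_n$ and $\rho_p$ refer to $P$. Let $d_K$ be the discriminant of $K$, and let $S$ be the set of primes dividing $2\Delta kd_K$. Write $n=n_1m$, where $n_1$ is composed of primes in $S$ and $m$ has no prime factor in $S$. The sets of $n$ with given $n_1$ have densities that add up to $1$, and $t(n)=t(n_1)$ is periodic modulo $k$. It therefore suffices to fix $n_1$ and to bound the upper relative density of the exceptional $m$ by $2^{-t}\sum_{i<r}\binom ti$, where $t=t(n_1)$.

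Let $\mathcal D$ be the set of the $t$ divisors $d$ of $k$ with $(n_1,k/d)=1$.

\vv

{\bf Claim 1.} {\sl For all $m$ outside a set of density zero, the number of primitive divisors in question is at least the number of $d\in\mathcal D$ with $u_{nd}<0$.}

\vv

We have
\begin{equation}\label{split}
u_{nd}=\prod_{e_1\mid n_1d,\ e_1\in\A}\ \prod_{e\mid m}w_{(n_1d/e_1)(m/e)}^{\mu(e_1)\mu(e)}.
\end{equation}
The indices occurring here have bounded valuation at each $p\in S$. Let $M$ be a common period, as in Lemma \ref{per}, for these primes. Almost every $m$ has a prime factor $s\equiv1$ mod $M$. Pairing the terms for $e$ and $es$, where $s\nmid e$, shows that $u_{nd}$ is then a square in $\Q_p$ for every $p\in S$.

If moreover $u_{nd}<0$, then $(u_{nd},d_K)_\infty=-1$. By \ref{hilbert}, there is a prime $p\notin S$, inert in $K$, with $v_p(u_{nd})$ odd. The number of integers up to $Y$ of the form $\rho_pp^i$ with $i\geq1$ is at most the number of prime powers up to $Y$. So we may discard the $m$ for which some $nd$ has this form. Lemma \ref{val}(iii) then gives $\rho_p=nd$, with $v_p(W_{nd})$ odd.

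Since $(nd,k)=d$ and $k\in\A$, the least $n'$ with $kn'\in\rho_p\A$ is $n$. Also $v_p(W_{kn})=v_p(W_{nd})$, because $p\nmid k$. Thus $p$ is a primitive divisor of odd order of the $n$-th term for $kP$. Different $d$ give different $\rho_p$, hence different primes. This proves Claim 1.

\vv

{\bf Claim 2.} {\sl As $m$ varies, the vector $(\sgn u_{nd})_{d\in\mathcal D}$ is equidistributed in $\{\pm1\}^{\mathcal D}$.}

\vv

For a non-empty subset $J$ of $\mathcal D$, put
$$ \tau(x)=\prod_{d\in J}\ \prod_{e_1\mid\rad(n_1d),\ e_1\in\A}\sigma(n_1dx/e_1). $$
By (\ref{split}) and Lemma \ref{sign}, $\prod_{d\in J}\sgn u_{nd}=\tau_m(\theta)$. The discontinuities of $\tau$ lie in $q^{-1}\Z$ for $q=4n_1k\prod_{p\in S}p$, and its values there play no role. Among its factors $\sigma(hx)$, the one with the largest $h$, namely $h=n_1\max J$, occurs exactly once. At the first positive sign change of that factor, no other factor changes sign. So $\tau$ is not constant. By Theorem \ref{signs}, $\tau_m(\theta)$ has mean zero over the $m$ prime to $q$, which are exactly our $m$. Thus every non-trivial character of $\{\pm1\}^{\mathcal D}$ has mean zero. This proves Claim 2.

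The two claims give the required bound. \qed

\para {\bf Corollary.}\label{cor} {\sl Let $K$ be an imaginary quadratic field.

\textup{(i)} If $P$ satisfies the real condition, the $n$ for which $W_n$ has a primitive divisor of odd order inert in $K$ have lower density at least $1/2$.

\textup{(ii)} For all $\varepsilon>0$ and $r\geq1$, there is an integer $k$, independent of $E$ and $K$, with the following property. For every point of infinite order in $kE(\Q)$, the $n$ for which $B_n$ has at least $r$ primitive divisors of odd order inert in $K$ have lower density at least $1-\varepsilon$.}

\pf For (i), take $k=r=1$ in the theorem. For a power $k=\lambda^j$ of an odd prime, the bound in the theorem is at most
\begin{equation}\label{bound}
\frac1\lambda+2^{-j-1}\sum_{i<r}\binom{j+1}i.
\end{equation}
This is less than $\varepsilon$ for large $\lambda$ and $j$. Since $2E(\Q)\subseteq E^0(\R)$, part (ii) holds with $k=2\lambda^j$. \qed

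\sectioning{Indices with one odd prime factor}

\vv

The indices in the weak form of the conjecture have density zero, so the previous section says nothing about them. We reach them by prescribing nodal reductions of the curve, at which $w_n$ becomes a cyclotomic expression.

\para {\bf Lemma.}\label{cyc} {\sl Let $\nu\geq17$ be a prime, and let $h,h'\in(\Z/\nu)^\times$ with $h\neq\pm h'$. There are infinitely many primes $\ell\equiv1$ mod $4\nu$ for which some $\zeta\in\F_\ell^\times$ of order $\nu$ makes $(\zeta^h+\zeta^{-h})(\zeta^{h'}+\zeta^{-h'})$ a non-square.}

\pf Let $\beta$ be the same expression in a complex primitive $\nu$-th root of unity, and put $t=h'/h$. The conjugates of $\beta$ are the numbers $4\cos(2\pi c/\nu)\cos(2\pi tc/\nu)$ with $c\in(\Z/\nu)^\times$. We show that both signs occur, representing residues by integers of least absolute value.

By Thue's lemma, some $c\neq0$ has both $c$ and $tc$ of absolute value less than $\sqrt\nu<\nu/4$. This gives a positive conjugate. For a negative one, we may assume $2\leq t<\nu/2$. Let $c$ be the least positive integer with $ct>\nu/4$. Then $c\leq\nu/8+1<\nu/4$ and $ct<\nu/2$, as required.

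Complex conjugation is central in the Galois group of a cyclotomic field. So a totally real square in such a field is totally positive or totally negative. Hence $\beta$ is not a square in the $4\nu$-th cyclotomic field. By Chebotarev's theorem, it is a non-square modulo infinitely many primes of degree one of that field. \qed

\para {\bf Theorem.}\label{main} {\sl Let $\varepsilon>0$ and let $N\geq17$ be a prime. There exist an elliptic curve $E:y^2=x^3+ax^2+bx$ with $b$ and $a^2-4b$ squarefree, a point $P\in2E(\Q)$ of infinite order that is non-singular modulo all primes, and a finite set $D$ of discriminants, such that $C_n$ has a primitive divisor of odd order in $R_D$

\textup{(i)} for all $n$ outside a set of upper density at most $\varepsilon$;

\textup{(ii)} for all $n=2^ip^j$ with $i\geq0$, $j\geq1$ and $p$ an odd prime such that $p\not\equiv\pm1$ mod $N$ and $p\nmid C_{2^i}$.}

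\pf {\sl The curve.} Choose a prime $N'>N+1$. For each triple $(\nu,h,h')$ as in Lemma \ref{cyc} with $\nu\in\{N,N'\}$, choose $\ell$ and $\zeta$ as in that lemma, with all the $\ell$ distinct. Let $D$ consist of $-4$ and these primes $\ell$.

Since $\zeta$ has odd order, $\zeta=\xi^2$ for some $\xi\in\F_\ell$. Choose a positive integer $y_0$ with $y_0\equiv(\xi+\xi^{-1})/2$ modulo each $\ell$. Then $y_0^2-1\equiv\alpha^2$, where $\alpha=(\xi-\xi^{-1})/2\neq0$. We take for $b$ a negative multiple of $\prod\ell$ and put $a=y_0^2-1-b$. The point $G=(1,y_0)$ then lies on $E$, and
$$ a^2-4b=\bigl(b-(y_0-1)^2\bigr)\bigl(b-(y_0+1)^2\bigr). $$
For each prime $p$, some admissible class of $b$ modulo $p^2$ has $p^2\nmid b$ and $p\nmid a^2-4b$. For $p=\ell$, this holds because $y_0\not\equiv\pm1$. For other $p$, one has to avoid at most two classes modulo $p$ (only one if $p=2$) and the zero class modulo $p^2$. By the squarefree sieve for linear polynomials, we can choose $b$ such that $b$ and $a^2-4b$ are squarefree.

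Modulo $\ell$, the curve is the nodal cubic $y^2=x^2(x+\alpha^2)$. Its group of non-singular points is isomorphic to $\F_\ell^\times$ by $z=(y+\alpha x)/(y-\alpha x)$, and $G$ maps to $\zeta$. If $G$ were torsion, its order would be a multiple of $\nu\geq17$, contrary to Mazur's theorem \cite{Maz}. In terms of $z$,
$$ x=\frac{4\alpha^2z}{(z-1)^2},\qquad x+2a=\frac{2\alpha^2(z^2+1)}{(z-1)^2},\qquad F(x)=x^3(x+2a) $$
in $\F_\ell$. It follows that, for $c$ prime to $\nu$, the number $F(x(cG))$ is an $\ell$-adic unit and
\begin{equation}\label{nodal}
\left(\frac{F(x(cG))}\ell\right)=\left(\frac{2(\zeta^c+\zeta^{-c})}\ell\right).
\end{equation}

{\sl The point.} Every prime $q$ has $v_q(\Delta)\leq6$. So the equation is minimal, and the points of non-singular reduction have index at most $6$ in $E(\Q_q)$ (\cite{AEC}, VII.6.1). Hence $60G$ is non-singular modulo all primes. The reduction modulo $2$ is singular and has at most three non-singular points, so $360G$ reduces to the origin there. Choose $s\geq3$ so large that $P_0=45\cdot2^sG$ has odd order modulo every prime dividing $30\Delta$.

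Since $b<0$ and $45\cdot2^{s-1}G\in E^0(\R)$, the point $P_0$ satisfies the real condition. Choose a power $k$ of a prime $\lambda>N'$ such that (\ref{bound}), with $r=1$, is at most $\varepsilon$. Put
$$ c_0=45\cdot2^{s-1}k,\qquad Q=c_0G,\qquad P=2Q=kP_0. $$
Theorem \ref{most}, applied to $P_0$ and $K=\Q(\sqrt{-1})$, gives (i).

\vv

{\sl Proof of} (ii). From now on $C_n$, $w_n$, $u_n$ and $\rho_q$ refer to $P$. No prime $q\mid30\Delta$ divides any $C_n$. For odd $q$, the point $nP$ would otherwise reduce to a singular point or to a point of order two. For $q=2$, the number $B_n$ is even and $A_n$ is odd, so $C_n$ is odd.

Let $n=2^ip^j$ be as in (ii). Put $\nu=N$ if $p\neq N$, and $\nu=N'$ if $p=N$. Then $p\not\equiv0,\pm1$ mod $\nu$. Let $\ell$ be the prime chosen for the triple $(\nu,c_0n,c_0n/p)$. By (\ref{nodal}), $u_n=w_n/w_{n/p}$ is a non-square unit at $\ell$, so $(u_n,\ell)_\ell=-1$. Since $\ell$ is a positive fundamental discriminant, \ref{hilbert} yields a prime $q$, inert in $\Q(\sqrt\ell)$, with $v_q(u_n)$ odd. By Lemma \ref{val}(i), $q$ divides $C_n$ or $C_{n/p}$. Hence $q\nmid30\Delta$.

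By Lemma \ref{val}(iii), it remains to exclude that $n$ is $\rho_q$ times a positive power of $q$. In that case $q=p\geq7$ and $\rho_p=2^ip^{j'}$ for some $j'\geq0$. The order of $P$ modulo $p$ is $2\rho_p$, so Hasse's bound gives $2\rho_p\leq p+1+2\sqrt p<2p$. Thus $j'=0$ and $p\mid C_{2^i}$, contrary to the hypothesis. \qed

\para {\bf Remark.} By Lemma \ref{val}(ii), a prime divides $C_{2^i}$ for at most one $i$. The primes that divide some $C_{2^i}$ have density zero. Indeed, for any $I$, all but finitely many of them satisfy $2^I\mid\#E(\F_p)$. Our curve has no complex multiplication, since it has primes of multiplicative reduction. By Serre's open image theorem \cite{Ser} and Chebotarev's theorem, the density of the last condition tends to zero as $I$ grows.

\sectioning{Prime indices on a given curve}

\vv

We now fix the curve and the point, work in case B, and let $D$ grow.

\para {\bf Definition.} We call $P$ {\sl degenerate} if, for some $j$, every $P'\in E(\overline\Q)$ with $2^jP'=P$ satisfies $\sqrt{-1}\in\Q(P')$.

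\para {\bf Examples.} A point of $E^0(\R)$ is non-degenerate, because that group is divisible. So is a point that has odd order modulo a good prime $\ell\equiv3$ mod $4$, because it is divisible by all powers of two in $E(\Q_\ell)$. This applies to the point $(-2,4)$ on $y^2=x^3+7x^2+2x$ studied in \cite{CZ}, which lies outside $E^0(\R)$ but has order three modulo $11$.

\para {\bf Lemma.}\label{kummer} {\sl If $P$ is non-degenerate and $M$ is even, there are infinitely many primes $\ell\equiv3$ mod $4$ modulo which the order of $P$ is prime to $M$.}

\pf For a prime $q$, let $\mathcal X_q$ be the inverse limit of the sets $[q^j]^{-1}(P)$. It is a torsor under the Tate module $T_q$. Let $\mathcal X$ and $\mathcal T$ be the products of the $\mathcal X_q$ and of the $T_q$ over $q\mid M$. The absolute Galois group of $\Q$ acts on $\mathcal X$ by affine maps.

By non-degeneracy and compactness, some Galois automorphism $g$ moves $\sqrt{-1}$ and has a fixed point in $\mathcal X_2$. We may replace $g$ by its pro-$2$ component. It then has a fixed point in every $\mathcal X_q$, since the sets $[q^j]^{-1}(P)$ have odd cardinality for odd $q$. Take a fixed point as origin of $\mathcal X$, so that $g$ acts linearly.

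We use two known facts. The Galois image contains all translations by $c\mathcal T$ for some $c\geq1$ (\cite{Rib}; \cite{Ber}, Theorem 1). Its linear part contains an open subgroup of the scalars (\cite{Ser}, or the theory of complex multiplication). Take an element whose linear part is multiplication by an integer greater than $1$. Some power of it acts trivially on $\mathcal T/c\mathcal T$, and the translation part of that power can be cancelled. After squaring, we obtain an automorphism $h$ that fixes $\sqrt{-1}$ and acts on $\mathcal X$ as multiplication by an integer greater than $1$.

For suitable $e$, the linear map $g'=gh^e$ has no eigenvalue $1$ on any $T_q$ with $q\mid M$. Then $(1-g')\mathcal T$ is open in $\mathcal T$, so every affine map close enough to $g'$ has a fixed point. By Chebotarev's theorem, infinitely many good primes $\ell\nmid M$ have a Frobenius element that moves $\sqrt{-1}$ and has a fixed point in $\mathcal X$. For these, $\ell\equiv3$ mod $4$, and $P$ is divisible by all powers of $M$ in the finite group $E(\F_\ell)$. \qed

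\para {\bf Theorem.}\label{primes} {\sl Let $P$ be non-degenerate and $r\geq1$. There is a set $D$ of $r$ positive discriminants such that $B_s$ has a primitive divisor of odd order in $R_D$ for all $s$ in a set of primes of density $1-2^{-r}$.}

\pf By Lemma \ref{kummer}, there are infinitely many good primes $\ell\equiv3$ mod $4$ whose orders $\rho_\ell$ are odd, greater than $1$ and pairwise coprime. Choose $r+1$ of them, $\ell_0,\dots,\ell_r$, in the same class modulo $8\Delta$. Put $d_i=\ell_0\ell_i$ and $D=\{d_1,\dots,d_r\}$. Each $d_i$ is a positive fundamental discriminant, and a square in $\Q_p$ for all $p\mid2\Delta$.

Let $\ell$ be one of the $\ell_i$. Since $\rho_\ell$ is odd, the reduction of $P$ is $2H$ for some $H\in E(\F_\ell)$ of order $\rho_\ell$. The chain rule for division polynomials gives
$$ \psi_s(2H)\,\psi_2(H)^{s^2}=\psi_{2s}(H)=\psi_2(sH)\,\psi_s(H)^4. $$
For $s$ odd and prime to $\rho_\ell$, all factors are non-zero, and
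$$ \chi_\ell(s):=\left(\frac{\psi_s(P)}\ell\right)=\left(\frac{\psi_2(sH)\,\psi_2(H)}\ell\right). $$
The right hand side depends only on $s$ mod $\rho_\ell$. It is an odd function of that class, because $\psi_2$ is odd and $\ell\equiv3$ mod $4$. So it takes each sign on half of $(\Z/\rho_\ell)^\times$. By the Chinese remainder theorem and Dirichlet's theorem, the $r+1$ signs $\chi_{\ell_i}(s)$ are jointly equidistributed as $s$ runs through the primes.

For a set of primes $s$ of density $1-2^{-r}$, we thus have $\chi_{\ell_0}(s)\chi_{\ell_i}(s)=-1$ for some $i$. Now $u_s$ equals $\psi_s(P)$ up to a square, and $(u_s,d_i)_v=1$ for $v=\infty$ and for $v\mid2\Delta$. By \ref{hilbert}, some good prime $q$, inert in $\Q(\sqrt{d_i})$, has $v_q(u_s)$ odd. If $s\nmid B_1$, then $q$ is a primitive divisor of odd order of $B_s$, by Lemma \ref{val}(iii). \qed

\sectioning{Discussion of the remaining indices}\label{limits}

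\vv

All our proofs show that a certain number of inert primes is odd. For fixed $E$, $P$ and $D$, this cannot succeed at every index.

\para {\bf Proposition.} {\sl In case C, let $P$ satisfy the real condition, let $D$ be a finite set of fundamental discriminants, and let $i\geq0$. For a set of primes $s$ of positive density and every $d\in D$, the number of primes $q$ inert in $\Q(\sqrt d)$ with $v_q(u_{2^is})$ odd is even.}

\pf Let $M$ be a common period, as in Lemma \ref{per} with $v=i+1$, for the primes dividing the elements of $D$. By Vinogradov's theorem (\cite{IK}, Chapter 21), the numbers $2^is\theta$ are equidistributed modulo $1$ as $s$ runs through the primes $s\equiv1$ mod $M$. So half of these primes satisfy $\sigma(2^is\theta)=\sigma(2^i\theta)$. For them, $u_{2^is}=w_{2^is}/w_{2^i}$ is positive, and it is a square at every prime dividing $d$. Now apply \ref{hilbert}. \qed

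\para {\bf Remark.} At such an index, quadratic reciprocity is compatible with the primitive part being a product of primes that split in every $\Q(\sqrt d)$, $d\in D$. The heuristics in Section 6 of \cite{CZ} predict that this happens only finitely often when $D$ is large enough. A proof of the full conjecture would have to rule it out by other means.

\def\refname{\normalsize References}
\end{document}
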